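\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hh}{\hat{h}}
\newcommand{\dent}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rnc}{R_{\mathrm{NC}}}
\newcommand{\RI}{R_{\mathrm{I}}}
\newcommand{\RII}{R_{\mathrm{II}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\boldsymbol{\Omega}}

\title{Secret-Key Agreement over Reciprocal Fading Channels:\\ Short Proofs of the Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Khisti's upper and lower bounds on the secret-key capacity of a two-way, non-coherent, block-fading channel. For the upper bound, we subtract from each received symbol a multiple of the symbol that the eavesdropper hears. Any adaptive protocol then becomes a public discussion between two parties holding the residuals, with the eavesdropper's signal as its transcript, and the bound follows from one variance calculation. The lower bounds with and without public discussion come from a single code. Its quantized sequences are exactly i.i.d., so secrecy follows from one first-moment bound and a random hash. All the bounds are proved in full, including the gap of order $1/T$ at high signal-to-noise ratio (SNR), where $T$ is the coherence period.
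\end{abstract}

\section{Introduction}

Two radios that share a carrier frequency see correlated fading in the two directions of their link, and can turn this correlation into a secret key. The fading changes only once per coherence block, so the key rate from training alone decays like $1/T$. One would like to know how much more can be obtained from the rest of the block. Lai, Liang and Poor~\cite{LLP} filled it with a wiretap code. Khisti~\cite{K12} filled it with random symbols, and proved an upper bound showing that this is optimal when the SNR and $T$ are both large. The journal version~\cite{K16} treats the model with public discussion.

The converse in~\cite{K12} removes one channel use at a time from a conditional mutual information. Each step produces four terms, which are bounded separately. The optimality of Gaussian inputs is then invoked, and a concavity argument merges the power allocations used at different times. The general converse methods of Gohari and Kramer~\cite{GK}, by telescoping, and of Hayashi, Tyagi and Watanabe~\cite{HTW}, by hypothesis testing for one-way channels, also leave an optimization over input distributions to be solved. The two lower bounds in~\cite{K12} have separate proofs. The harder one uses the covering, packing and Markov lemmas, two estimates on the entropy of codewords, and a second level of blocking.

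In this paper we prove the same results with much less machinery. The main observation concerns the converse. Subtracting a linear estimate is the usual way to bound a conditional entropy in a single-letter Gaussian problem (see, e.g.,~\cite{KW}). We make the subtraction at the start, inside the protocol. The eavesdropper's whole signal then becomes a public discussion, and public discussion cannot increase mutual information~\cite{Maurer,AC}. What is left is the mutual information between the residuals, which splits at once into the three terms of the bound. The four-term recursion, the optimization over inputs and the concavity argument all disappear. We have not seen this reduction elsewhere, although it resembles in spirit the simulation of quantum channels by teleportation~\cite{BDSW}.

For the lower bounds we combine known tools, each proved below in a few lines. We quantize with the exponential race of Li and El Gamal~\cite{LE}. Our decoding estimate is a finite-alphabet form of the Poisson matching lemma of Li and Anantharam~\cite{LA}, which Hentil\"a, Shkel and Koivunen~\cite{HSK} have already applied to rate-limited key generation. The key is a random hash~\cite{BBCM}, analyzed by Jensen's inequality as in~\cite{Hayashi}. The single inequality~\eqref{eq:moment} takes the place of the codeword entropy estimates of~\cite{K12}.

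Among other related works, key generation with rate-limited discussion goes back to Csisz\'ar and Narayan~\cite{CN}, and another route to secrecy theorems without covering lemmas is given in~\cite{YAG}. Beyond elementary information inequalities and the law of large numbers, our proofs use only the convergence of mutual information under quantization, stated in Section~\ref{sec:quant}.

\section{System Model and Main Results}

Terminals $A$ and $B$ communicate in the presence of an eavesdropper $E$ for $K$ blocks of $T$ symbols. At time $t\le N=KT$ the outputs are
\begin{align*}
y_B(t)&=h_{AB}(t)x_A(t)+n_B(t), & y_A(t)&=h_{BA}(t)x_B(t)+n_A(t),\\
z_{AE}(t)&=g_{AE}(t)x_A(t)+n_{AE}(t), & z_{BE}(t)&=g_{BE}(t)x_B(t)+n_{BE}(t).
\end{align*}
The noises are i.i.d.\ $\CN(0,1)$. The gains are independent of the noises, constant within a block, and i.i.d.\ across blocks with law $p(h_{AB},h_{BA})\,p(g_{AE},g_{BE})$. Neither $A$ nor $B$ is told any gain. The eavesdropper sees $z_{AE}^N$, $z_{BE}^N$ and $G=(g_{AE}^K,g_{BE}^K)$. Each input obeys $\frac1N\sum_t\E|x(t)|^2\le P$. Logarithms are natural, and $\dent$ denotes differential entropy.

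\begin{defn}[Secret-Key Capacity]
The terminals start with independent private random variables $m_A$ and $m_B$. Terminal $A$ computes $x_A(t)$ from $(m_A,y_A^{t-1})$ and a key $k_A$ from $(m_A,y_A^N)$, and $B$ does likewise. As usual, the key alphabet has size $e^{O(N)}$. We require that $\Pr(k_A\ne k_B)\to0$ and that the mutual information between $k_A$ and the eavesdropper's view be $o(N)$. The capacity $C$ is the supremum of $\liminf H(k_A)/N$ over such sequences of protocols. The capacity $C_{\mathrm{PD}}\ge C$ is defined in the same way when the terminals may also exchange, at any time, finitely many noiseless messages that the eavesdropper hears.
\end{defn}

The following results are those of~\cite{K12}, with the same theorem numbers.

\subsection{Upper Bound}

Define
\begin{equation}
R_{AB}^+=\sup_{P(\cdot)\ge0:\ \E P(h_{AB})\le P}\ \E\log\left(1+\frac{P(h_{AB})|h_{AB}|^2}{1+P(h_{AB})|g_{AE}|^2}\right),
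\label{eq:Rplus}
\end{equation}
and define $R_{BA}^+$ by exchanging $A$ and $B$.

\begin{thm}\label{thm:ub}
For every fading law,
\[
C\le C_{\mathrm{PD}}\le R^+=\frac1T I(h_{AB};h_{BA})+R_{AB}^++R_{BA}^+ .
\]
\end{thm}

\begin{remark}
If $x_A\sim\CN(0,P(h_{AB}))$, then $y_B$ given $(h_{AB},z_{AE},g_{AE})$ is Gaussian, and its variance is the argument of the logarithm in~\eqref{eq:Rplus}. The expectation therefore equals $I(y_B;x_A|h_{AB},z_{AE},g_{AE})$, which is how it is written in~\cite{K12}. The bound is stated there for $C$; our proof covers $C_{\mathrm{PD}}$ with no extra step.
\end{remark}

We prove Theorem~\ref{thm:ub} in Section~\ref{sec:ub}.

\subsection{Lower Bound -- Public Discussion}

For the lower bounds, let $h_{AB}$ and $h_{BA}$ have finite variance, and choose $P_1,P_2\ge0$ with $P_1+(T-1)P_2\le TP$. In each block, each terminal sends the pilot $\sqrt{P_1}$ followed by $T-1$ independent $\CN(0,P_2)$ symbols. Put $\alpha=P_1/(1+P_1)$. Multiplying the received pilots by $\sqrt{P_1}/(1+P_1)$ gives $B$ and $A$, respectively, the estimates
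\[
\hh_{AB}=\alpha h_{AB}+e_{AB},\qquad \hh_{BA}=\alpha h_{BA}+e_{BA},
\]
where $e_{AB},e_{BA}$ are independent $\CN(0,\alpha(1-\alpha))$ noises. In the rate expressions, $x$, $y$ and $z$ refer to one symbol after the pilot.

\begin{thm}\label{thm:pd}
With $\hh=(\hh_{AB},\hh_{BA})$,
\begin{align*}
C_{\mathrm{PD}}\ge\frac1T I(\hh_{AB};\hh_{BA})
&+\frac{T-1}{T}\big\{I(y_B;x_A,\hh)-I(y_B;z_{AE},g_{AE},h_{AB})\big\}\\
&+\frac{T-1}{T}\big\{I(y_A;x_B,\hh)-I(y_A;z_{BE},g_{BE},h_{BA})\big\}.
\end{align*}
\end{thm}

\subsection{Lower Bound -- No Discussion}

Without a public channel, messages must cross the fading links. Let $\Rnc=\Rnc(P)>0$ be a rate achievable on each link without channel knowledge, in the usual sense: the maximal error probability vanishes and every codeword has power at most $P$.

Let $u_{AB},u_{BA},v_A,v_B$ be obtained from $\hh_{AB},\hh_{BA},y_A,y_B$, respectively, through arbitrary test channels that act independently and have standard Borel output alphabets. Put $u=(u_{AB},u_{BA})$ and
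\begin{align*}
\RI&=I(u_{AB};\hh_{BA})+I(u_{BA};\hh_{AB})-I(u_{AB};u_{BA}),\\
\RII&=I(v_B;x_A,u)-I(v_B;z_{AE},g_{AE},h_{AB})+I(v_A;x_B,u)-I(v_A;z_{BE},g_{BE},h_{BA}).
\end{align*}

\begin{thm}\label{thm:nd}
Suppose that $\eps_1,\eps_2\ge0$ satisfy
\begin{align}
\max\{I(u_{AB};\hh_{AB}|\hh_{BA}),\ I(u_{BA};\hh_{BA}|\hh_{AB})\}&\le\eps_1T\Rnc,\label{eq:c1}\\
\max\{I(v_B;y_B|x_A,u),\ I(v_A;y_A|x_B,u)\}&\le\eps_2\Rnc.\label{eq:c2}
\end{align}
Then
\[
C\ge\frac{1}{1+\eps_1+\eps_2}\left(\frac1T\RI+\frac{T-1}{T}\RII\right).
\]
\end{thm}

Condition~\eqref{eq:c1} is slightly less restrictive than its counterpart in~\cite[Theorem~3]{K12}, which has $T-1$ in place of $T$. We prove Theorems~\ref{thm:pd} and~\ref{thm:nd} together in Section~\ref{sec:lb}.

The last two statements concern Rayleigh fading. All four gains are $\CN(0,1)$, and $(h_{AB},h_{BA})$ is a circularly symmetric Gaussian pair with $\rho=|\E h_{AB}h_{BA}^*|<1$. For $Q_1,Q_2\ge0$ put $\beta=\alpha/(\alpha+Q_1)$, with $\beta=1$ if $Q_1=0$. Put $\sigma^2=1-\alpha\beta$ and
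\begin{equation}
R_{\mathrm G}=\frac1T\log\frac{1-\alpha^2\rho^2\beta^2}{(1-\alpha^2\rho^2\beta)^2}
+\frac{2(T-1)}{T}\left\{\E\log\left(1+\frac{P_2|h_{AB}|^2}{(1+Q_2)(1+P_2|g_{AE}|^2)}\right)-\log\left(1+\frac{\sigma^2P_2}{1+Q_2}\right)\right\}.
\label{eq:RG}
\end{equation}
The next proposition combines Propositions~1 and~2 of~\cite{K12}.

\begin{prop}\label{prop:G}
With $Q_1=Q_2=0$ we have $C_{\mathrm{PD}}\ge R_{\mathrm G}$. With $Q_1,Q_2>0$ we have $C\ge R_{\mathrm G}/(1+\eps_1+\eps_2)$, provided that
\begin{equation}
\log\left(1+\frac{\alpha(1-\alpha^2\rho^2)}{Q_1}\right)\le\eps_1T\Rnc,\qquad
\log\left(1+\frac{1+\sigma^2P_2}{Q_2}\right)\le\eps_2\Rnc.
\label{eq:cG}
\end{equation}
\end{prop}

\begin{corol}\label{cor}
Let $R_{\mathrm{PD}}^-$ and $R^-$ be the two lower bounds of Proposition~\ref{prop:G}, optimized over their parameters, with $\Rnc(P)$ chosen to tend to infinity with $P$. Then
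\[
\lim_{P\to\infty}(R^+-R_{\mathrm{PD}}^-)=\lim_{P\to\infty}(R^+-R^-)=\frac{\gamma}{T},\qquad
\gamma=\E\log\left(1+\frac{|h_{AB}|^2}{|g_{AE}|^2}\right)+\E\log\left(1+\frac{|h_{BA}|^2}{|g_{BE}|^2}\right)<\infty.
\]
\end{corol}

These are proved in Sections~\ref{sec:G} and~\ref{sec:cor}.

\section{Proof of Theorem~\ref{thm:ub}}\label{sec:ub}

Fix a protocol, with or without public discussion. We may assume that $R^+<\infty$.

\subsection{Residuals}

Let $\tau$ be an independent uniform time in $\{1,\dots,N\}$, and write $(x,h,g)=(x_A(\tau),h_{AB}(\tau),g_{AE}(\tau))$. By the power constraint, $P(h)=\E[\,|x|^2\mid h\,]$ is an admissible allocation in~\eqref{eq:Rplus}. Define the residual at $B$ by
\[
w_B(t)=y_B(t)-c\big(h_{AB}(t),g_{AE}(t)\big)\,z_{AE}(t),\qquad c(h,g)=\frac{P(h)\,h\,g^*}{1+P(h)|g|^2}.
\]
Then $w_B(\tau)=(h-cg)x+n_B(\tau)-c\,n_{AE}(\tau)$, and the two noises are independent of each other and of $(x,h,g)$. Moreover $g$ is independent of $(x,h)$, since the inputs are functions of $m_A,m_B,h_{AB}^K,h_{BA}^K,n_A^N,n_B^N$ alone. Hence
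\[
\E\big[\,|w_B(\tau)|^2\mid h,g\,\big]=|h-cg|^2P(h)+1+|c|^2=1+\frac{P(h)|h|^2}{1+P(h)|g|^2}.
\]
Conditioning reduces entropy, and $\dent(w)\le\log(\pi e\,\E|w|^2)$ for a complex variable $w$. Therefore
\begin{equation}
\dent(w_B^N|h_{AB}^K,G)\le N\,\dent(w_B(\tau)|h,g)\le N(\log\pi e+R_{AB}^+).
\label{eq:ent}
\end{equation}
Define $w_A(t)$ by exchanging $A$ and $B$. It satisfies the corresponding bound.

\subsection{The Eavesdropper's Signal as a Public Discussion}

Put
\[
D_A=(m_A,h_{BA}^K,n_{AE}^N),\quad U_A=(D_A,w_A^N),\qquad
D_B=(m_B,h_{AB}^K,n_{BE}^N),\quad U_B=(D_B,w_B^N).
\]
Let $F$ list the symbols $z_{AE}(t)$, $z_{BE}(t)$ and any public messages in time order. The eavesdropper's view is $(F,G)$.

Someone who knows $D_A$, $w_A^{t-1}$, $G$ and the entries of $F$ before time $t$ can recover $y_A^{t-1}$, by adding back the multiples of $z_{BE}$. From this one computes $x_A(t)$, and then $z_{AE}(t)=g_{AE}(t)x_A(t)+n_{AE}(t)$. The public messages and the key of $A$ are computed in the same way, and all of this holds for $B$ too.

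Thus each entry $f$ of $F$ is a function of $G$, the earlier entries $F'$, and just one of $U_A,U_B$. If that one is $U_A$, say, the chain rule gives
\[
I(U_A;U_B|G,F')-I(U_A;U_B|G,F',f)=I(f;U_B|G,F')\ge0,
\]
whatever the joint law of $U_A$ and $U_B$ may be. Hence $I(U_A;U_B|F,G)\le I(U_A;U_B|G)$. Since $k_A$ is a function of $(U_A,F,G)$ and $k_B$ of $(U_B,F,G)$, secrecy and Fano's inequality give
\begin{equation}
H(k_A)\le I(k_A;F,G)+H(k_A|k_B)+I(k_A;k_B|F,G)\le o(N)+I(U_A;U_B|G).
\label{eq:fano}
\end{equation}

\subsection{Mutual Information of the Residuals}

By the chain rule,
\[
I(U_A;U_B|G)=I(D_A;D_B|G)+\dent(w_A^N|D_A,G)+\dent(w_B^N|D_B,G)-\dent(w_A^N,w_B^N|D_A,D_B,G).
\]
By independence, the first term is $K\,I(h_{AB};h_{BA})$. By~\eqref{eq:ent}, the next two sum to at most $N(2\log\pi e+R_{AB}^++R_{BA}^+)$. The last entropy equals $2N\log\pi e$. Indeed, by the computation above, $(D_A,D_B,G)$ and the residuals before time $t$ determine both inputs and both of the eavesdropper's symbols at time $t$. Given these variables, $(w_A(t),w_B(t))$ is therefore a known translate of the fresh noise $(n_A(t),n_B(t))$.

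Thus $I(U_A;U_B|G)\le NR^+$, and~\eqref{eq:fano} proves the theorem. \hfill$\blacksquare$

\section{Proof of Theorems~\ref{thm:pd} and~\ref{thm:nd}}\label{sec:lb}

For any test channels we construct a key of $\RI+(T-1)\RII$ nats per block. Theorem~\ref{thm:pd} is the case $u=\hh$, $v_A=y_A$, $v_B=y_B$, in which $\RI=I(\hh_{AB};\hh_{BA})$. For Theorem~\ref{thm:nd} we also count the time spent on messages.

\subsection{Quantization}\label{sec:quant}

If $[X]_n$ and $[Y]_n$ are nested finite quantizations that generate the Borel sets, then $I([X]_n;[Y]_n)\uparrow I(X;Y)$~\cite{Gray}. By data processing, the limit is the same if some components are left unquantized. Apply this to the four test-channel outputs. Every term of $\RI$ and $\RII$ is finite, being at most $I(\hh_{AB};h_{AB})$, $I(y_B;x_A,h_{AB})$ or $I(y_A;x_B,h_{BA})$. Hence $\RI$ and $\RII$ converge. So do the left sides of~\eqref{eq:c1} and~\eqref{eq:c2}, because
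\[
I(u_{AB};\hh_{AB}|\hh_{BA})=I(u_{AB};\hh_{AB})-I(u_{AB};\hh_{BA}),\qquad I(v_B;y_B|x_A,u)=I(v_B;y_B)-I(v_B;x_A,u).
\]
A vanishing excess in these constraints is absorbed by a vanishing increase of $\eps_1,\eps_2$. We may therefore assume that $u_{AB},u_{BA},v_A,v_B$ have finite alphabets. The channel itself is not quantized.

\subsection{Correlated Sources and Their Rates}

Let $\Omega$ consist of all gains, inputs and noises in one block. Let $Z$ be the eavesdropper's view of that block, pilots included. A bar denotes the $T-1$ symbols after the pilot, to which the test channels are applied independently. The terminals will share $S=(S_1,\dots,S_4)$, defined as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
$j$ & 1 & 2 & 3 & 4\\\hline
Sender & $B$ & $A$ & $B$ & $A$\\\hline
$S_j$ & $u_{AB}$ & $u_{BA}$ & $\bar v_B$ & $\bar v_A$\\\hline
Receiver's side information $Y_j$ & $\hh_{BA}$ & $\hh_{AB}$ & $(\bar x_A,u)$ & $(\bar x_B,u)$\\\hline
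\end{tabular}
\end{center}
The $S_j$ are independent given $\Omega$, and the law $p(s_j|\Omega)$ depends only on what the sender observes. Define
\[
r_j=H(S_j|Y_j)-H(S_j|\Omega)\ge0,\qquad r=H(S|Z)-\sum_jH(S_j|Y_j).
\]
These will be the message rates and the key rate. Subadditivity gives $H(S_3|Y_3)\le(T-1)H(v_B|x_A,u)$, so
\begin{equation}
r_1=I(u_{AB};\hh_{AB}|\hh_{BA}),\qquad r_3\le(T-1)\,I(v_B;y_B|x_A,u),
\label{eq:rj}
\end{equation}
and likewise for $j=2,4$. Next, $u$ is independent of $Z$. Given the four gains, the $2(T-1)$ pairs $(v_B,z_{AE})$ and $(v_A,z_{BE})$ are independent of one another, of $u$, and of the received pilots. Conditioning $(S_3,S_4)$ on the gains therefore gives
\[
H(S|Z)\ge H(u)+(T-1)\big\{H(v_B|z_{AE},g_{AE},h_{AB})+H(v_A|z_{BE},g_{BE},h_{BA})\big\}.
\]
Since $H(u)-H(u_{AB}|\hh_{BA})-H(u_{BA}|\hh_{AB})=\RI$, we obtain
\begin{equation}
r\ge\RI+(T-1)\RII.
\label{eq:r}
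\end{equation}
We may assume that $r>0$. Fix $0<\delta<r/5$ and set
\[
M_j=\lceil e^{K(r_j+\delta)}\rceil,\qquad L=M_1M_2M_3M_4,\qquad M=\lceil e^{K(r-5\delta)}\rceil.
\]
Then $\frac1K\log(LM)\to H(S|Z)-H(S|\Omega)-\delta$. From now on, bold letters denote sequences over $K$ blocks, and $p$ refers to the i.i.d.\ law.

\subsection{Codebook Construction and Encoding}

For each $j$, give every possible value $\bs$ of $\bS_j$ a weight $\eta_j(\bs)\sim\mathrm{Exp}(1)$ and a uniform bin index in $\{1,\dots,M_j\}$, all independently. These form the codebook $\cC$. With $a(\bs)=p(\bs|\bO)$, the sender selects
\[
\bS_j=\arg\min_{\bs}\ \eta_j(\bs)/a(\bs)
\]
and announces its bin index. Let $\Psi$ denote the four announced indices.

On the event that $\bs$ is selected, write $\eta_j(\bs)=\theta a(\bs)$ and $\eta_j(\bs')=\theta a(\bs')+\xi(\bs')$ for $\bs'\ne\bs$. In the variables $\theta,\xi(\bs')\ge0$, the joint density of the weights becomes
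\begin{equation}
a(\bs)\,e^{-\theta}\prod_{\bs'\ne\bs}e^{-\xi(\bs')}.
\label{eq:race}
\end{equation}
So $\bs$ is selected with probability $a(\bs)$, and given this event, $\theta$ and the $\xi(\bs')$ are independent $\mathrm{Exp}(1)$ variables. The four selections use independent weights. Hence, averaged over $\cC$, the pair $(\bO,\bS)$ has exactly the i.i.d.\ law.

\subsection{Decoding and Error Analysis}

Decode in the order $j=1,\dots,4$. If no error has occurred so far, the receiver knows $\bY_j$. With $b(\bs)=p(\bs|\bY_j)$, it outputs the minimizer of $\eta_j(\bs)/b(\bs)$ in the announced bin.

Condition on $\bO$, on $\bS_1,\dots,\bS_{j-1}$ and on $\bS_j=\bs$. This fixes $a$ and $b$, and $b(\bs)>0$ almost surely. A competitor $\bs'$ can win only if it lies in the same bin and $\xi(\bs')\le\theta\,a(\bs)b(\bs')/b(\bs)$. By~\eqref{eq:race}, this has probability at most $a(\bs)b(\bs')/(M_jb(\bs))$. Summing over $\bs'$, the probability that the first error occurs at step $j$ is at most
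\[
\E\min\left\{1,\ \frac{p(\bS_j|\bO)}{M_j\,p(\bS_j|\bY_j)}\right\}.
\]
This tends to zero, because $\frac1K\log$ of the fraction tends to $-\delta$ in probability by the law of large numbers.

\subsection{Equivocation Analysis}

Let $W=(\bZ,\cC,\Psi)$, let $\mu(\cdot|W)$ be the conditional law of $\bS$ given $W$, and put $\Lambda=p(\bS|\bO)/p(\bS|\bZ)$. A nonnegative function evaluated at $(\bS,\Psi)$ is at most its sum over all values $(\bs,\psi)$. Therefore
\begin{equation}
\E\big[\mu(\bS|W)\,\Lambda\big]\le\E\sum_{\psi}\ \sum_{\bs:\,p(\bs|\bZ)>0}\mu(\bs|\bZ,\cC,\psi)\,\frac{p(\bs|\bO)}{p(\bs|\bZ)}\le L.
\label{eq:moment}
\end{equation}
The last step holds because $\E[\,p(\bs|\bO)\mid\bZ,\cC\,]=p(\bs|\bZ)$ and $\psi$ takes $L$ values. Since $\frac1K\log\Lambda\to H(S|Z)-H(S|\Omega)$ in probability, Markov's inequality gives
\begin{equation}
\Pr\big(\mu(\bS|W)>1/M\big)\le\Pr(\Lambda<KLM)+1/K\to0.
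\label{eq:small}
\end{equation}

\subsection{Secret-Key Generation}

Give every possible value $\bs$ of $\bS$ a further independent uniform label $\kappa(\bs)\in\{1,\dots,M\}$, and let $k=\kappa(\bS)$. Jensen's inequality over $\kappa$, followed by~\eqref{eq:small}, gives
\begin{align*}
H(k|W,\kappa)&=-\E\log\sum_{\bs}\mu(\bs|W)\,\mathbf 1\{\kappa(\bs)=\kappa(\bS)\}\ \ge\ -\E\log\big(\mu(\bS|W)+1/M\big)\\
&\ge\Pr\big(\mu(\bS|W)\le1/M\big)\log M-\log2\ =\ \log M-o(K).
\end{align*}
For fixed $(\cC,\kappa)$, consider the decoding error probability and the deficit $\frac1K(\log M-H(k|\bZ,\Psi))$. Both are nonnegative, and their sum has mean $o(1)$. Fix a choice of $(\cC,\kappa)$ for which both are $o(1)$.

It remains to deliver $\Psi$. For Theorem~\ref{thm:pd}, use the public channel. For Theorem~\ref{thm:nd}, note that by~\eqref{eq:c1}, \eqref{eq:c2} and~\eqref{eq:rj}, each terminal has at most $K(T(\eps_1+\eps_2)\Rnc+2\delta)+O(1)$ nats to send. The two links operate simultaneously, so channel codes of power $P$ deliver these messages reliably in
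\[
\big\lceil K\big(\eps_1+\eps_2+3\delta/(T\Rnc)\big)\big\rceil
\]
further blocks. What the eavesdropper sees in those blocks is a function of $\Psi$ and of fresh gains and noises. In both cases, then, its complete view $V$ satisfies $H(k|V)\ge H(k|\bZ,\Psi)$.

Each terminal applies $\kappa$ to its own version of $\bS$, so $k_A=k_B=k$ with probability tending to one. By Fano's inequality,
\[
\log M\ge H(k_A)\ge H(k_A|V)\ge H(k|V)-H(k|k_A)\ge\log M-o(K).
\]
Thus $I(k_A;V)=o(K)$ and $H(k_A)=K(r-5\delta)+o(K)$. Divide by the number of channel uses, apply~\eqref{eq:r}, and let $\delta\to0$. This proves both theorems. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:G}}\label{sec:G}

Let the test channels add $\CN(0,Q_1)$ noise to the estimates and $\CN(0,Q_2)$ noise to $y_A$ and $y_B$. The estimates have variance $\alpha$. The Gaussian pairs $(\hh_{AB},\hh_{BA})$, $(u_{AB},\hh_{BA})$ and $(u_{AB},u_{BA})$ have squared correlations $\alpha^2\rho^2$, $\alpha^2\rho^2\beta$ and $\alpha^2\rho^2\beta^2$. Hence $\RI/T$ is the first term of~\eqref{eq:RG}, and~\eqref{eq:c1} is the first condition in~\eqref{eq:cG}. Since $\E|h_{AB}-\beta u_{AB}|^2=\sigma^2$,
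\begin{align*}
\dent(v_B|x_A,u)&\le\dent(v_B-\beta u_{AB}x_A)\le\log\pi e(1+Q_2+\sigma^2P_2),\\
\dent(v_B|z_{AE},g_{AE},h_{AB})&=\E\log\pi e\left(1+Q_2+\frac{P_2|h_{AB}|^2}{1+P_2|g_{AE}|^2}\right).
\end{align*}
Subtracting, and using the symmetry of the two links, shows that $\RII$ is at least twice the expression in braces in~\eqref{eq:RG}. When $Q_2>0$, the first line and $\dent(v_B|y_B)=\log\pi eQ_2$ show that the second condition in~\eqref{eq:cG} implies~\eqref{eq:c2}. Now apply Theorems~\ref{thm:pd} and~\ref{thm:nd}. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

A choice with $\Rnc(P)\to\infty$ exists. Indeed, for each fixed $m$, one received symbol distinguishes the $m$ amplitudes $P^{i/(2m)}$, $1\le i\le m$, with error probability tending to zero as $P\to\infty$.

Put $R_0=-\frac1T\log(1-\rho^2)$. The integrand in~\eqref{eq:Rplus} never exceeds $\log(1+|h_{AB}|^2/|g_{AE}|^2)$, and it increases to this value under the constant allocation as $P\to\infty$. Hence $R^+\to R_0+\gamma$.

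It remains to show that both lower bounds tend to $R_0+\frac{T-1}{T}\gamma$. Neither exceeds this value. The first term of~\eqref{eq:RG} is at most $R_0$, because $(1-q\beta)^2-(1-q)(1-q\beta^2)=q(1-\beta)^2\ge0$ for $q=\alpha^2\rho^2$, and the expression in braces is at most $\gamma/2$. To attain the value without discussion, let $\lambda=\min\{P,\Rnc(P)\}\to\infty$ and take
\[
P_1=\lambda,\qquad P_2=\sqrt\lambda,\qquad Q_1=Q_2=1/\lambda,\qquad\eps_1=\eps_2=1/\sqrt\lambda .
\]
The power constraint holds once $\lambda\ge1$. We have $\alpha,\beta\to1$ and $\sigma^2\le1-\alpha+Q_1\le2/\lambda$, so $\sigma^2P_2\to0$. The left sides in~\eqref{eq:cG} are $O(\log\lambda)$ and the right sides are at least $\sqrt\lambda$, so~\eqref{eq:cG} holds for large $P$. Dominated convergence in~\eqref{eq:RG} gives the required limit. With public discussion, use the same powers and $Q_1=Q_2=0$. \hfill$\blacksquare$

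\begin{remark}
These parameters differ from those in~\cite{K12}. There $P_2$ has order $\sqrt P$ while $1/Q_1=O(\log P)$, a choice for which $\sigma^2P_2$ does not tend to zero.
\end{remark}

\section{Conclusion}

After a linear change of variables, a key agreement protocol over the two-way fading channel is a public discussion, and Khisti's upper bound is an estimate of the mutual information available before that discussion starts. Both of his lower bounds follow from one code that samples the test channels exactly. The bounds themselves are those of~\cite{K12}, and we do not close the gap between them at finite $T$.

\end{document}
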